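\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}{Remark}
\def\co{\colon\thinspace}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A linear bound for stabilizations of Lefschetz fibrations]
{Relative charts and a linear bound for stabilizations of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two (achiral) Lefschetz fibrations of genus $g\geq 2$ over a closed oriented
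surface $B$, with the same signature and the same number of singular fibers of each type,
become isomorphic after at most $C(n+\mathrm{genus}\,B)$ fiber sums with a fixed
fibration $f_0$. Here $n$ is the number of singular fibers, $f_0$ is any Lefschetz
fibration over the $2$--sphere with surjective monodromy, and $C$ depends only on $f_0$.
In the stabilization theorems of Auroux and of Endo, Hasegawa, Kamada, and Tanaka the
number of summands depends on the monodromies. The proof combines a relative version of
chart description with the geometry of curve graphs.
\end{abstract}

\maketitle

\section{Introduction}

Chiral Lefschetz fibrations of genus one have been classified (see Matsumoto
\cite{Mat86}). Siebert and Tian \cite{ST} classified the chiral irreducible ones of genus
two over the $2$--sphere with transitive monodromy. In general one has only a stable
classification. Auroux \cite{Aur03,Aur05} showed that chiral fibrations over the
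$2$--sphere (with a section, if the genus exceeds two) are determined by numerical
invariants after fiber summing with sufficiently many copies of one particular fibration.
Endo, Hasegawa, Kamada, and Tanaka \cite{EHKT} extended this to achiral fibrations of
genus at least three over any closed oriented surface. They proved that, for a `universal'
fibration $f_0$, the sums $f\#Nf_0$ and $f'\#Nf_0$ are isomorphic for some $N$ exactly
when $f$ and $f'$ have the same signature and the same number of singular fibers of each
type.

The number $N$ in these theorems depends on the monodromies. In \cite{EHKT} it is taken
larger than the numbers of edges of charts describing $f$ and $f'$. These numbers are
unbounded even when the fiber, the base, and the number of singular fibers are fixed,
because there can be infinitely many such fibrations (see Korkmaz \cite{Kor}). The bounds
independent of the monodromy that we know of concern special cases. One stabilization
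suffices for two fiber sums of the same pieces \cite[Proposition 4.5]{EHKT}. Endo and
Kamada \cite{EK}, following Kamada \cite{Kam12}, gave a linear bound for reducing a
hyperelliptic fibration over the $2$--sphere without negative separating fibers to a
chiral irreducible one. In genus two this can be combined with \cite{ST}.

In this paper we prove that $N$ can always be taken to be
\[
C\cdot(\text{number of singular fibers}+\text{genus of the base}),
\]
with $C$ depending only on $f_0$ (Theorem \ref{main1}). This holds for every fiber genus
$g\geq 2$ and every $f_0$ over the $2$--sphere with surjective monodromy, and the
condition on $f_0$ cannot be weakened. As far as we know, even the existence of a bound
independent of the monodromies is new for $g\geq 3$. We do not decide whether $N$ can be
bounded in terms of $f_0$ alone.

In Section 2 we recall facts on fiber sums and on the subsurface projections of Masur and
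Minsky \cite{MM1,MM2}. Section 3 contains two simplification results in mapping class
groups. The second adapts the shortening of surface diagrams over hyperbolic groups, which
goes back to Ol'shanskii \cite{Ols89}. It is related to the finiteness theorems of
Bowditch \cite{Bow09} and of Dahmani and Fujiwara \cite{DF} for purely pseudo-Anosov
subgroups. Our monodromies may contain many reducible elements. To handle them we
introduce in Section 4 a relative version of Kamada's charts \cite{Kam02}, whose edges
carry mapping classes of subsurfaces, and lower the complexity of these subsurfaces step
by step. The stabilization theorems are deduced in Section 5, and Section 6 lists what
remains open.

\section{Lefschetz fibrations and curve graphs}

In this section we fix notation and state the known results that will be used. Throughout,
$g\geq 2$ and $\M_g$ is the mapping class group of the closed oriented surface $\Sigma_g$.

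\subsection{Lefschetz fibrations and fiber sums}

Lefschetz fibrations $f\co M\to B$ of genus $g$ and their isomorphisms are understood as
in \cite{EHKT}. Thus $M$ and $B$ are closed, connected, and oriented, critical points of
both signs are allowed, and each singular fiber has one critical point and an essential
vanishing cycle. A singular fiber has {\it type} ${\rm I}^{\pm}$ if its vanishing cycle is
non-separating, and {\it type} ${\rm II}_i^{\pm}$ if the cycle bounds a subsurface of
genus $i\leq g/2$. We write $n(f)$ for the number of singular fibers and $\sigma(f)$ for
the signature of $M$. The {\it complexity} of $f$ is
\[
c(f):=n(f)+\mathrm{genus}\,B .
\]
These three numbers are additive under fiber sum. We call $f$ {\it positive} if all its
singular fibers are of type ${\rm I}^+$, and {\it full} if its monodromy representation is
onto $\M_g$.

A Lefschetz fibration is determined by its monodromy (Kas \cite{Kas}, Matsumoto
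\cite{Mat96}). Over a disk it is described by a {\it Hurwitz system}, which is a word $W$
in Dehn twists and their inverses. We denote Hurwitz equivalence by $\sim$ and
simultaneous conjugation by $W^{\varphi}$. A system $W$ with product $1$ describes a
fibration $[W]$ over $S^2$, and $[W]\cong[W']$ if and only if $W'\sim W^{\varphi}$ for
some $\varphi$.

\begin{lem}[cf.\ Auroux \cite{Aur05}]\label{sums}
{\rm (1)} A fiber sum of several fibrations, one of which is full, does not depend on the
gluing maps.

{\rm (2)} If $U$ has product $1$, then $UW\sim WU$ for every $W$. If moreover $[U]$ is
full, then $U^{\varphi}\sim U$ for every $\varphi\in\M_g$.

{\rm (3)} If $[U]$ is full and has a fiber of type ${\rm I}^+$, and $[W]$ is positive,
then $U^i\sim WW'$ for some $i$ and $W'$. In particular $[W]$ is a fiber summand of
$i[U]$.
\end{lem}

\begin{proof}
Dragging the neck of a summand along a loop changes its gluing map by the monodromy along
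that loop. This gives (1). Part (2) is \cite[Lemma 6]{Aur05}, whose proof does not use the
signs of the factors. By (2), every right-handed non-separating twist $t$ satisfies
$U\sim tV_t$ for some $V_t$. Hence $U^i\sim t_1\cdots t_iV_{t_i}\cdots V_{t_1}$ for
$W=t_1\cdots t_i$.
\end{proof}

We use the stable classification only in the following special case, and only for finitely
many pairs of fibrations for each $g$.

\begin{thm}[\cite{Aur03} for $g=2$; {\cite[Theorem 4.2]{EHKT}} for $g\geq 3$]\label{old}
There is a full positive fibration $u$ of genus $g$ over $S^2$ with the following
property. If $f,f'$ are positive fibrations of genus $g$ over $S^2$ with $n(f)=n(f')$ and
$\sigma(f)=\sigma(f')$, then $f\#Ku\cong f'\#Ku$ for some $K$.
\end{thm}

\subsection{Subsurface projections}

Let $S$ be a compact connected oriented surface with parametrized boundary. Let $\M(S)$ be
its mapping class group relative to the boundary. It is normal and of finite index in the
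group $\hM(S)$ obtained by allowing permutations of the boundary components which respect
the parametrizations. Let $Z(S)$ be the subgroup generated by the boundary twists. It is
central in $\M(S)$, and $\hM(S)/Z(S)$ is the mapping class group of the interior of $S$.

Put $\xi(S):=3\,\mathrm{genus}\,S-3+\#\pi_0(\partial S)$ and suppose $\xi(S)\geq 1$. A
{\it domain} is the isotopy class of an essential non-peripheral annulus, or of a
connected essential subsurface $W$ with $\xi(W)\geq 1$; we allow $W=S$. Its {\it level} is
$0$ for an annulus and $\xi(W)$ otherwise. A domain which can be isotoped into another
domain has smaller level. Let $\CC(W)$ be the curve graph and $\pi_W$ the subsurface
projection. A multicurve {\it cuts} $W$ if its projection is non-empty.

Fix a marking $\mu$ of $S$ and a base curve $o$ of $\mu$. For $x,y\in\hM(S)$ we write
$\pi_W(x):=\pi_W(x\mu)$, denote by $d_W(x,y)$ the diameter of $\pi_W(x)\cup\pi_W(y)$, and
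put $|x|:=d_{\CC(S)}(o,xo)$. These depend only on the classes modulo $Z(S)$. For the twist
$t$ of an annulus we put $|t^i|:=|i|$. There is a constant $E=E(S)$ for which the
following hold.

\begin{itemize}
\item[(F1)] \cite{MM1,MM2} The graphs $\CC(W)$ are uniformly hyperbolic. Mapping classes
supported in $W$ act coboundedly on $\CC(W)$, and $d_W(1,t^i)$ differs from $|i|$ by a
bounded amount for an annulus $W$ with twist $t$. For each $x$ the numbers $d_W(1,x)$ are
bounded. For each $D$, only finitely many $x$ modulo $Z(S)$ have $d_W(1,x)\leq D$ for all
$W$.
\item[(F2)] \cite[Theorem 3.1]{MM2}, \cite{Beh} Suppose that $d_V(x,y)>E$ and that
$\partial V$ cuts $W$. Then $\pi_W(\partial V)$ is within $E$ of every geodesic from
$\pi_W(x)$ to $\pi_W(y)$. If $V$ is not contained in $W$, it is within $E$ of $\pi_W(x)$
or of $\pi_W(y)$.
\item[(F3)] \cite[Lemma 2.5]{BHS} For each $D$ there is $q$ such that, among any $q$
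domains $V$ with $d_V(x,y)>E$, one is properly contained in a domain $W$ with
$d_W(x,y)>D$.
\item[(F4)] (Product regions; see \cite{Beh,BKMM}.) Each domain $V$ has a constant $C_V$
with two properties. (a) If $h$ is supported in $V$, then $d_W(1,h)\leq C_V$ unless $W$
can be isotoped into $V$. (b) For each $x$ there is $y\in\M(S)$ preserving $V$ with
$d_W(x,y)\leq C_V$ for all $W$ not cut by $\partial V$.
\item[(F5)] \cite[Theorem 3.2]{BM} Any $x,y,z$ have a {\it centroid}, that is, an element
whose projection to every $\CC(W)$ is within $E$ of a center of the triangle
$\pi_W(x),\pi_W(y),\pi_W(z)$.
\item[(F6)] \cite{Bow08} (see \cite{Osi16} for the Farey graph) The action of
$\hM(S)/Z(S)$ on $\CC(S)$ is acylindrical: for each $\kappa$ there are $L,Q$ such that at
most $Q$ elements move two given points at distance at least $L$ by at most $\kappa$ each.
Every element either has bounded orbits or has stable translation length at least $1/E$.
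\item[(F7)] \cite{FM,MH} The group $\hM(S)/Z(S)$ has finitely many conjugacy classes of
elements of finite order, and their centralizers are finitely generated.
\end{itemize}

We also need a lemma of Ol'shanskii \cite[Lemma 25]{Ols93} (see also
\cite[Section 3]{Osi10}).

\begin{itemize}
\item[(F8)] A hyperbolic geodesic space has a constant $c_0$ with the following property.
For each $\ell$ there is $A$ such that every geodesic $p$--gon of perimeter greater than
$Ap$ has two distinct sides of length at least $\ell$, one of which contains a segment of
length $\ell$ lying in the $c_0$--neighborhood of the other.
\end{itemize}

\section{Relations in mapping class groups}

In this section we decompose relations of bounded length into elementary ones, and we
shorten flat bundles over surfaces. In each proof, `bounded' and $O(\,\cdot\,)$ refer to
constants depending only on the data fixed in the statement.

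\subsection{Words of a given shape}

We fix one {\it model} surface for each diffeomorphism type of domain.

\begin{defn}
A {\it placement} in $S$ is an isotopy class of orientation preserving embeddings
$j\co Y\to S$ of a model onto a domain. A {\it letter} is either an element of $\M(S)$,
called a {\it constant}, or a pair $(j,h)$ of a placement and a {\it label} $h\in\M(Y)$.
The pair $(j,h)$ has {\it value} $j_*(h)\in\M(S)$, inverse $(j,h^{-1})$, and the same
level as $Y$. Constants have level $-1$. The {\it shape} of a word is obtained by erasing
its labels, while keeping the constants and the placements.
\end{defn}

\begin{lem}\label{normal}
Given $S$, $D$, and $k,q\geq 0$, there are finitely many shapes, each having letters of
level at most $k$ and at most $q$ letters of level $k$, with the following property.
Suppose that $y\in\M(S)$ satisfies $d_W(1,y)\leq D$ for all domains $W$ of level at least
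$k$, with at most $q$ exceptions, all of level $k$. Then $y$ is, modulo $Z(S)$, the value
of a word of one of these shapes.
\end{lem}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $q$. We may assume $D\geq E$. The case
$k=q=0$ is (F1). If $q=0$ and $k\geq 1$, then by (F3) only boundedly many domains $V$ of
level $k-1$ have $d_V(1,y)>E$, and the statement for $k-1$ applies.

Let $q\geq 1$. We may assume that there is an exceptional domain $V$. If $V=S$, then $y$
is the value of one letter. Otherwise $V=xV_0$, where $x\in\M(S)$ and $V_0$ belongs to a
fixed finite set of orbit representatives. By (F4b) we can choose $x$ so that $d_W(1,x)$
is bounded for all $W$ not cut by $\partial V$. By (F1) there is $h$ supported in $V_0$
with $d_V(xh,y)$ bounded.

Let $W\neq V$ have level at least $k$. Then $d_W(x,xh)$ is bounded by (F4a). If
$\partial V$ does not cut $W$, then $\pi_W(x)$ is close to $\pi_W(1)$. If it does, then
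$\pi_W(x)$ is close to $\pi_W(\partial V)$, because $x\mu$ and $\partial V$ have bounded
intersection number, and (F2) applies. Hence there is a bounded $C$ such that both
$d_W(1,x)$ and $d_W(xh,y)$ are at most $d_W(1,y)+C$, and one of them is at most $C$ if $W$
has level $k$. For $W=V$ both are at most $C$.

It follows that $x$ and $(xh)^{-1}y$ satisfy the hypothesis with $D+C$ in place of $D$,
and with at most $q-1$ exceptions between them. We apply the induction hypothesis to both,
and write $y=x\cdot h\cdot (xh)^{-1}y$.
\end{proof}

\begin{defn}
Let $S=\Sigma_g$. A {\it $(k,D)$--picture} is a finite graph properly embedded in a disk,
whose edges are co-oriented and carry letters of level at most $k$. Reversing a
co-orientation inverts the letter. The word read around each interior vertex must be, up
to cyclic permutation, one of the following:
\begin{itemize}
\item[(a)] a word of value $1$ in which every letter $(j,h)$ of level $k$ has $|h|\leq D$;
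\item[(b)] a word $(j\varphi_1,h_1)\cdots(j\varphi_r,h_r)$, where $r\geq 2$, the placement
$j\co Y\to\Sigma_g$ has level $k$, $\varphi_i\in\hM(Y)$, and
$\prod_i\varphi_ih_i\varphi_i^{-1}=1$ in $\M(Y)$;
\item[(c)] a word $s\,(j,h)\,s^{-1}(sj,h)^{-1}$, where $s$ is a constant;
\item[(d)] a commutator of two letters whose placements have disjoint images.
\end{itemize}
Vertices of kind (a) are called {\it short}, and those of kind (b) {\it pure}. The
{\it shape} of a picture is obtained by erasing the labels. It includes the elements
$\varphi_i$, and is taken up to homeomorphism of the disk.
\end{defn}

\begin{lem}\label{picture}
Given a shape of words in $\Sigma_g$ with letters of level at most $k$, there are a number
$D$ and finitely many shapes of pictures such that every word of the given shape and of
value $1$ is the boundary word of a $(k,D)$--picture of one of these shapes.
\end{lem}

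\begin{proof}
We use induction on the number $p$ of letters of level $k$. Let $x_i$ be the value of the
first $i-1$ letters. If the $i$th letter $(j_i,h_i)$ has level $k$, let $V_i$ be the image
of $x_ij_i$. By (F1) and (F4a),
\begin{equation}\label{steps}
d_W(x_i,x_{i+1})\ \text{is bounded for every $W$ of level at least $k$, except for }W=V_i .
\end{equation}
If the $V_i$ are distinct, the triangle inequality bounds $d_{V_i}(x_i,x_{i+1})$, and
hence $|h_i|$. A single short vertex is then the required picture.

Otherwise, after a cyclic permutation, the word is $(j,h)\,v\,(j',h')\,v'$, where the
value $\bar v$ of $v$ takes the image of $j'$ to the image $V$ of $j$. The roles of $v$
and $v'$ are symmetric, so we may assume that $v$ has $q\leq (p-2)/2$ letters of level
$k$. Let $Y_1,\ldots,Y_r$ be the components of the complement of $V$ other than annuli and
pairs of pants. The mapping classes supported in $V,Y_1,\ldots,Y_r$ generate a subgroup of
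finite index in the stabilizer of $V$. Therefore
\[
\bar v=j_*(h_0)\,y_1\cdots y_r\,s,
\]
where $y_l$ is supported in $Y_l$ and $s$ lies in a finite set. Moreover $sj'=j\varphi$,
with $\varphi$ in a finite subset of $\hM(Y)$, where $Y$ is the model of $V$.

For a domain $W$ of $Y_l$, the numbers $d_W(1,y_l)$ and $d_W(1,\bar v)$ differ by a
bounded amount, by (F4a). By \eqref{steps}, $d_W(1,\bar v)$ is bounded for all $W$ of
level at least $k$, apart from at most $q$ domains of level $k$. Lemma \ref{normal},
applied in each $Y_l$, gives words $v_l$ for $y_l$, of finitely many shapes and with at
most $q$ letters of level $k$ in total. The boundary twists of $Y_l$ which are left over
are supported in $V$, and we absorb them into $h_0$. Consider the steps
\begin{align*}
(j,h)\,v\,(j',h')\,v'
&\longrightarrow (j,h)(j,h_0)\,v_1\cdots v_r\,s\,(j',h')\,v'\\
&\longrightarrow (j,h)(j,h_0)(j\varphi,h')\,v_1\cdots v_r\,s\,v'\\
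&\longrightarrow (j,hh_0\varphi h'\varphi^{-1})\,v_1\cdots v_r\,s\,v' .
\end{align*}
The first uses a word of value $1$ with at most $2q+1<p$ letters of level $k$, which
bounds a picture by induction. The second uses boundedly many vertices of kinds (c) and
(d); note that the constants in $v_l$ fix the placement $j\varphi$. The third uses one
pure vertex. The last word has fewer than $p$ letters of level $k$, so it bounds a picture
by induction. Only finitely many shapes occur in each step, and we glue the pictures
together.
\end{proof}

\subsection{Shortening flat bundles}

In this subsection $Y$ is a model of positive level, and we write $H=\hM(Y)$, $H_0=\M(Y)$,
and $Z=Z(Y)$. An element of $H$ is {\it periodic} if it has finite order modulo $Z$. Let
$\Psi\subset H$ contain one representative of each conjugacy class of elements of finite
order in $H/Z$. This set is finite by (F7).

\begin{lem}\label{axis}
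For each $r$ there is $K$ with the following property. If $x\in H$ is not periodic and
moves two points $p,p'\in\CC(Y)$ by at most $r$ each, then $d(x^ip,p')\leq K$ for some
$i\in\ZZ$.
\end{lem}

\begin{proof}
If $x$ has unbounded orbits, then by (F6) the orbits of $p$ and $p'$ are uniform
quasi-geodesics with the same end points. Their Hausdorff distance is therefore bounded.

If $x$ has bounded orbits, some point $p_0$ has an orbit whose diameter is bounded in
terms of the hyperbolicity constant $\delta$. The geodesic $[p,p']$ lies within $\delta$
of $[p_0,p]\cup[p_0,p']$. Comparing these two geodesics with their images under $x^i$, we
find $\kappa=\kappa(\delta)$ such that, for $i\geq 0$, the element $x^i$ moves by at most
$\kappa$ every point of $[p,p']$ at distance at least $ir+\kappa$ from both ends. Take
$L,Q$ from (F6). Since $1,x,\ldots,x^Q$ are distinct modulo $Z$, we obtain
$d(p,p')\leq L+2(Qr+\kappa)$.
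\end{proof}

For $\xi(Y)\geq 2$, part (1) of the next lemma is a special case of Maher's relative
conjugacy bound \cite[Theorem 3.1]{Mah}. We give a short proof which covers all $Y$.

\begin{lem}\label{periodic}
{\rm (1)} For each $r$ there is $K'$ such that every periodic $x$ with $|x|\leq r$
satisfies $y^{-1}xy\in\Psi Z$ for some $y\in H$ with $|y|\leq K'$.

{\rm (2)} For each $\psi\in\Psi$ there is a finitely generated subgroup
$H_\psi\subset H_0$ commuting with $\psi$, such that $H_\psi Z$ has finite index in the
group of elements of $H$ commuting with $\psi$ modulo $Z$.
\end{lem}

\begin{proof}
(1) We work modulo $Z$. Write $x=w^{-1}\psi w$, and let $m$ be the order of $\psi$. Put
$v_0=w$, let $v_i$ be a centroid of $1,v_{i-1},\psi^iw$, and put $v=v_{m-1}$. For a domain
$W$, let $T_W$ be the union of the geodesics between the sets $\pi_W(\psi^iw)$. It is
uniformly quasiconvex. Approximating $m+1$ points by a tree, we see that $\pi_W(v)$ is
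uniformly close to a point of $T_W$ nearest to $\pi_W(1)$.

Since $\psi$ permutes the elements $\psi^iw$, the set $\pi_W(\psi v)$ is uniformly close
to a point of $T_W$ nearest to $\pi_W(\psi)$. As $d_W(1,\psi)$ is bounded, so is
$d_W(v,\psi v)$. By (F1), $v^{-1}\psi v$ lies in a finite set of conjugates of $\psi$. The
set $T_Y$ has bounded diameter because $|x|\leq r$, so $|w^{-1}v|$ is bounded. We take $y$
to be $w^{-1}v$ times one of finitely many conjugators.

(2) Suppose that $z\in H_0$ and $z\psi z^{-1}=c\psi$ with $c\in Z$. Since $\psi^m\in Z$
commutes with $z$, we have $\prod_{i=0}^{m-1}\psi^ic\psi^{-i}=1$. The group $Z$ is free
abelian on the boundary twists, which $\psi$ permutes. Hence the exponents of $c$ sum to
zero over each cycle, and $c=\psi c'\psi^{-1}c'^{-1}$ for some $c'\in Z$. Then $c'z$
commutes with $\psi$. By (F7) the elements of $H_0/Z$ commuting with the class of $\psi$
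form a finitely generated group. We lift its generators in this way.
\end{proof}

The group of diffeomorphisms which defines $H$ has contractible components \cite{EE,ES}.
Thus $Y$--bundles with this structure group are the same as flat $H$--bundles. A
{\it frame} at a point of the base is an identification of its fiber with $Y$. Given a
triangulation of the base and frames at its vertices, the holonomies along the edges form
a {\it cocycle} $b$. This means that $b(e)\in H$ is inverted when $e$ is reversed, and
that the product around each triangle is $1$. Triangles may have identifications along
their boundaries.

\begin{prop}\label{shorten}
For each $D$ there is $D'$ with the following property. Let $R$ be a compact connected
oriented surface with non-empty boundary, triangulated by $m$ triangles. Consider a
$Y$--bundle over $R$ whose cocycle satisfies $|b(e)|\leq D$ on the edges of $\partial R$.
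Then there is a triangulation $\TT$ of $R$ by at most $D'm$ triangles, together with
frames at its vertices, which agrees with the given data on $\partial R$ and contains
disjoint {\it special annuli} in the interior of $R$, each made of two triangles, such
that the new cocycle $b$ satisfies:
\begin{itemize}
\item[(1)] $|b(e)|\leq D'$ unless $e$ crosses a special annulus;
\item[(2)] for each special annulus there is $\psi\in\Psi$ such that the two boundary
loops have the same holonomy, which lies in $\psi Z$, and one of the two crossing edges
has holonomy in $H_\psi$.
\end{itemize}
\end{prop}

\begin{proof}
Take $c_0$ from (F8) for $\CC(Y)$. Choose $r\geq 2c_0+1$ so that every periodic element
moves some point by at most $r$. Take $K$ from Lemma \ref{axis}, put
$\ell=D+K+r+2c_0+3$, and take $A$ from (F8).

Choose a maximal family of disjoint, pairwise non-isotopic simple closed curves in the
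interior of $R$ which have periodic holonomy and do not bound disks. Curves parallel to
the boundary are allowed. There are $O(m)$ of them. Remove open annular neighborhoods of
these curves, and let $P$ be a component of the remaining surface. We call its new
boundary circles {\it free}.

A {\it spine} of $P$ is a finite graph $\Theta\supset\partial P$ whose complement is an
open disk, together with a point in the curve graph of the fiber over each vertex. The
{\it length} of an edge is the distance between the points at its ends, measured after
parallel transport along the edge. We require that the vertices on $\partial R$ are the
given ones, with the point $o$ in the given frames. We also require that each free circle
has one vertex and length at most $r$. Spines exist by the choice of $r$.

Choose a spine whose total length exceeds the infimum by less than $1$. We can remove
interior vertices of valence one or two without increasing the length. Cutting $P$ along
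$\Theta$ then gives a polygon with $p_P\leq 6(v_P+1-\chi(P))$ sides, where $v_P$ is the
number of vertices on $\partial P$. Hence $\sum_Pp_P=O(m)$. Choose a geodesic for each
edge of $\Theta$. Trivializing the bundle over the polygon, we obtain a geodesic
$p_P$--gon in $\CC(Y)$.

We claim that its perimeter is at most $Ap_P$. If not, (F8) gives two sides
$\alpha,\alpha'$ and a segment of length $\ell$ in $\alpha$ which lies within $c_0$ of
$\alpha'$. Both sides come from interior edges, since $\ell>\max(D,r)$. Let $e$ be the
edge corresponding to $\alpha$, parametrized by arc length. Let $I$ be the parameter
interval of the segment, shortened by $c_0+1$ at each end. For $t\in I$ choose a point
$p_t$ on $\alpha'$ within $c_0$ of $\alpha(t)$. In each of the following cases we shorten
$\Theta$ by at least $1$, which is a contradiction.

{\it Case 1: for some $t\in I$, the point $p_t$ does not lie over the part
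$[t-c_0-1,t+c_0+1]$ of $e$.} Add an edge across the polygon from $\alpha(t)$ to $p_t$. It
has length at most $c_0$ and divides the polygon into two faces. On the side $\alpha$, the
parts $[t-c_0-1,t]$ and $[t,t+c_0+1]$ of $e$ border different faces. On the opposite side
of $e$ they border the same face. Thus one of these parts lies between the two faces.
Deleting it gives a shorter spine.

If Case 1 does not occur, then $\alpha'$ is the opposite side of $e$. Hence
$\alpha'=x\alpha$, where $x$ is the holonomy of the simple closed curve $\gamma$ which
meets $\Theta$ only in one point of $e$. Moreover $x$ moves $\alpha(t)$ by at most
$2c_0+1\leq r$ for every $t\in I$.

{\it Case 2: $x$ is not periodic.} Let $p,p'$ be the ends of $\alpha(I)$. By Lemma
\ref{axis}, $d(x^ip,p')\leq K$ for some $i$. The corresponding power of the Dehn twist of
$P$ along $\gamma$ changes only the edge $e$. It shortens this edge by at least
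$d(p,p')-K\geq 1$.

{\it Case 3: $x$ is periodic.} The curve $\gamma$ does not bound a disk, since the part of
$\Theta$ inside would be a tree and would have a vertex of valence one. By the maximality
of our family, $\gamma$ and a free circle $\beta$ cobound an annulus in $P$. Let $\gamma$
cross $e$ at the end of $I$ farther from $\beta$. Discard the annulus, and take $\gamma$
as the new free circle. Its length is at most $r$, and the discarded part of $\Theta$
contains $I$. After an isotopy we obtain a shorter spine of $P$. This proves the claim.

Subdivide the interior edges of $\Theta$ into edges of length at most $1$. The polygon now
has $O(p_P)$ sides of bounded length. By the linear isoperimetric inequality for
hyperbolic spaces \cite[III.H.2]{BH}, it can be triangulated by $O(p_P)$ triangles, with
points of $\CC(Y)$ assigned to the new vertices, so that all edges have bounded length. At
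each vertex not on $\partial R$, choose a frame in which the assigned point is at bounded
distance from $o$. Then $|b(e)|$ is bounded on all edges in $P$.

Finally, divide each removed annulus into three annuli by two loops with one vertex each,
and divide each of the three into two triangles. By Lemma \ref{periodic} (1) we can choose
the two new frames so that $|b|$ is bounded on the two outer annuli, and both new loops
have holonomy in $\Psi Z$. The loops are parallel, so they have the same $\psi$. The
holonomy $z$ of an edge crossing the middle annulus commutes with $\psi$ modulo $Z$. By
Lemma \ref{periodic} (2), we achieve $z\in H_\psi$ by changing one of the two frames by
one of finitely many coset representatives and by an element of $Z$. This preserves the
previous properties. Now $z$ commutes with every element of $\psi Z$, so the two loops
have the same holonomy. The middle annuli are the special ones.
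\end{proof}

\section{Relative chart description}

In this section we connect every Lefschetz fibration to the trivial bundle by moves from a
fixed finite list, keeping the number of singular fibers linear in the complexity. The
number of moves is not controlled.

\subsection{Paths and relative charts}

\begin{defn}
Let $\RR$ be a finite set of Lefschetz fibrations of genus $g$ over $S^2$. An
{\it $\RR$--path} is a finite sequence of fibrations over $B$ in which, of any two
consecutive terms, one is isomorphic to a fiber sum of the other with a member of $\RR$.
Any gluing map is allowed. The {\it width} of the path is the largest number of singular
fibers of a term.
\end{defn}

We shall use three operations.

\begin{itemize}
\item[(P1)] A {\it substitution} replaces the part of a fibration over a disk, with
Hurwitz system $W$, by one with a system $W'$ having the same product. To realize it, we
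insert $W^{-1}W'$ after $W$ and delete pairs $tt^{-1}$. Thus substitutions from a list
which is finite up to conjugation are realized by $\RR$--paths for a finite $\RR$, with
boundedly many additional singular fibers.
\item[(P2)] Moving critical values in a family of fibrations, without collisions, does not
change the isomorphism class.
\item[(P3)] Let $\gamma$ be an immersed arc in $B$ avoiding the critical values. Suppose
that a family of essential annuli in the fibers over $\gamma$ is embedded in $M$. Cut $M$
along it, reglue by the Dehn twist, and insert singular fibers over the two ends of
$\gamma$. Shrinking $\gamma$ shows, by (P2), that the result is a fiber sum with
$[tt^{-1}]$. If $\gamma$ is closed, we do the same and then delete the two adjacent new
fibers.
\end{itemize}

Operation (P3) is the analogue of cutting an edge of a chart by a free edge, as in
\cite{Kam02,EHKT}.

\begin{defn}
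A {\it relative chart} $\Gamma$ over $f\co M\to B$ consists of the following.
\begin{itemize}
\item[(1)] Finitely many disjoint closed disks in $B$, called {\it vertices}, with no
critical values on their boundaries.
\item[(2)] Finitely many co-oriented immersed arcs in general position, called
{\it edges}. They avoid the critical values and meet the vertices exactly in their end
points.
\item[(3)] For each edge $e$, a model $Y$, a {\it label} $h\in\M(Y)$, and a {\it wall}.
The wall is an embedding $e\times Y\to M$ which covers the immersion of $e$ and is a
placement in each fiber. The walls are pairwise disjoint.
\end{itemize}
Over the complement of the interiors of the vertices, cut $M$ along each wall and reglue
by ${\rm id}\times h$. We require that the resulting monodromy around every vertex is
trivial. Filling in trivial bundles over the vertices, we obtain a Lefschetz fibration
$f^{\Gamma}$ over $B$.
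\end{defn}

Note that edges may cross any number of times, provided that the two subsurfaces over each
crossing are disjoint. The {\it level} of an edge is that of its model.

Choose a frame at a point on the boundary of a vertex, and a Hurwitz system of $f$ over
the vertex, with product $s$. Transporting the frame around the boundary, we read a word
$(j_1,h_1)\cdots(j_r,h_r)\,s$. The requirement in the definition says that this word has
value $1$. Its shape, together with the Hurwitz system, is called a {\it type} of the
vertex. We say that $\Gamma$ has {\it types in $\VV$} if every vertex has a type in the
set $\VV$.

\subsection{Lowering the level}

\begin{prop}\label{lower}
Given $k\geq 0$ and a finite set $\VV$ of types, there are a finite set $\RR$, a finite
set $\VV'$ of types, and a constant $C$ with the following property. Let $\Gamma$ be a
relative chart over $f$ with types in $\VV$ and edges of level at most $k$. Suppose that
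$n(f)$ and the number of vertices are at most $m$. Then there are an $\RR$--path of width
at most $Cm$ from $f$ to a fibration $f'$, and a relative chart $\Gamma'$ over $f'$, such
that $f'^{\,\Gamma'}\cong f^{\Gamma}$. The chart $\Gamma'$ has types in $\VV'$, at most
$Cm$ vertices, and edges of level less than $k$. If $k=0$, it is empty.
\end{prop}

\begin{proof}
{\it Step 1: short and pure vertices.} Fill each vertex with a picture given by Lemma
\ref{picture}. Put a vertex of valence two on every non-constant edge of the picture. This
vertex is pure if the edge has level $k$, and short otherwise.

We change $f$ over the old vertex as follows. Take the trivial bundle and reglue it along
the constant edges by their constants; these edges run straight through the vertices of
kind (c). Over a small disk around each short vertex, insert a fixed Hurwitz system for
the product of the constants around it. The result depends only on the shape of the
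picture, so this is a substitution from a finite list.

The placements on the non-constant edges define walls in the new fibration. A wall
continues through a vertex of kind (c), and two walls can be made disjoint over a vertex
of kind (d). We thus obtain a relative chart with $O(m)$ vertices, all short or pure, of
finitely many types. The fibration $f^{\Gamma}$ is unchanged, because it is still trivial
over each old vertex. We keep the names $f$ and $\Gamma$.

{\it Step 2: the case $k=0$.} Replace each edge labeled $t^i$ by $|i|$ parallel edges
labeled $t^{\pm1}$. At a pure vertex the signs sum to zero. So we can join the edges there
in pairs of opposite signs by disjoint arcs, and extend the walls over these arcs. At
short vertices the exponents are bounded. Hence we obtain disjoint walls over $O(m)$ arcs
and some closed curves.

Apply (P3) to these walls one at a time, and push the ends of the arcs into the short
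vertices. Each arc adds two singular fibers, and each closed curve adds two only
temporarily. The resulting fibration agrees with $f^{\Gamma}$ outside the short vertices.
Over each short vertex it has one of finitely many Hurwitz systems with product $1$.
Deleting these, we reach $f^{\Gamma}$. From now on we assume $k\geq 1$.

{\it Step 3: a subbundle.} Let $R$ be the abstract surface formed by the pure vertices and
thin bands around the edges of level $k$. It is immersed in $B$. Its components can be
treated one after another, so we assume that $R$ is connected, with model $Y$. We use the
notation $H,H_0,Z$ of Section 3.2.

Thicken the walls over the bands, and add the product with $j(Y)$ over each pure vertex.
This gives a $Y$--bundle $X$ over $R$, which is embedded in $M$ and disjoint from the
walls of lower level. Its boundary consists of the part over $\partial R$ and the
{\it horizontal} part. The latter is the product of a circle with a finite covering of
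$R$.

Let $X'$ be a Lefschetz fibration over $R$ with fiber $Y$ and the same boundary as $X$.
Replacing $X$ by $X'$ in $M$, with critical values in general position, gives a Lefschetz
fibration $f[X']$ over $B$. An isotopy of $R$ relative to $\partial R$ lifts canonically
to the horizontal boundary, and by (P2) it does not change $f[X']$ up to isomorphism. By
such an isotopy we can shrink a disk in the interior of $R$ until it embeds in $B$ away
from all other critical values. There are only finitely many placements of $Y$ up to
$\M_g$. Hence substitutions in $X'$ from a finite list induce substitutions in $f[X']$
from a finite list.

Choose a triangulation $\TT_0$ of $R$ with $O(m)$ triangles, whose vertices are the
corners of the bands and which subdivides the bands and the pure vertices. The walls give
frames at these corners. The cocycle $a_0$ of $X$ takes values in a finite set, which is
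determined by the elements $\varphi_i$ at the pure vertices. Let $X^{\Gamma}$ be obtained
from $X$ by regluing along the walls and refilling the pure vertices trivially. This is
possible by the relation in (b). Let $b$ be its cocycle.

We have $b\equiv a_0$ modulo $H_0$. On $\partial R$ we have $b=a_0$, except on the
{\it ends}, where a band meets a short vertex. On an end, $a_0=1$ and $b$ is a label $h$
with $|h|$ bounded. Thus Proposition \ref{shorten} applies to $X^{\Gamma}$. It gives a
triangulation $\TT$ with $O(m)$ triangles, frames, and special annuli.

{\it Step 4: changing the subbundle.} We pass from $\TT_0$ to $\TT$ by first inserting the
interior vertices of $\TT$, each by dividing a triangle into three, and then performing
flips \cite{Hat}. Every intermediate triangulation has $O(m)$ triangles. Each arc $e$
which occurs has a holonomy $b(e)$ in $X^{\Gamma}$.

Since $H/H_0$ is finite, we can assign to these arcs, once and for all, elements
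$a(e)\equiv b(e)$ modulo $H_0$ from a fixed finite subset of $H$. We take $a=a_0$ on
$\TT_0$. On a special annulus we take $a=\psi$ on both loops and $a=1$ on the crossing
edge whose holonomy $z$ lies in $H_\psi$. On the other crossing edge we take the value for
which both triangles have product $1$.

Each intermediate triangulation now determines a fibration over $R$ with fiber $Y$. Over
the $1$--skeleton it is the bundle given by $a$. The product of $a$ around a triangle lies
in a finite subset of $H_0$. We fill the triangle with a fixed Hurwitz system in $Y$ for
this product, using the empty system for $1$. All these fibrations have the same boundary
as $X$, because $a=a_0$ on $\partial R$ and $a\equiv b$ modulo $H_0$. The first of them is
$X$, and each has $O(m)$ singular fibers. Consecutive ones differ, inside a triangle or a
quadrilateral, by a substitution from a finite list.

Over a special annulus the last fibration is the mapping torus of $\psi$ times an
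interval. Fix a Hurwitz system $W$ for each of the finitely many generators of $H_\psi$
and their inverses. Insert $WW^{-1}$, carry the critical values of $W$ once around the
annulus, and delete the resulting system $W^{\psi^{\pm1}}W^{-1}$, which has product $1$.
This reglues the bundle along a core of the annulus by the generator. Repeating this, we
change the holonomy of the crossing edge from $1$ to $z$. Only boundedly many extra
singular fibers are present at any time.

Let $X'$ be the result of doing this for all special annuli, and put $f'=f[X']$. We have
joined $f$ to $f'$ by an $\RR$--path of width $O(m)$, where $\RR$ is finite and depends
only on $k$ and $\VV$.

{\it Step 5: the new chart.} Let $e$ be an edge of $\TT$ which does not cross a special
annulus. Then $b(e)a(e)^{-1}$ lies in $H_0$, and $|b(e)a(e)^{-1}|$ is bounded. By Lemma
\ref{normal} with $S=Y$ and $q=0$, this element is, modulo $Z$, the value of a word of one
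of finitely many shapes with letters of level less than $k$. The constants in this word,
and all elements of $Z$, are products of boundedly many powers of fixed Dehn twists. We
may therefore assume that the word has no constants and has value exactly $b(e)a(e)^{-1}$.
Here we allow annuli parallel to $\partial Y$, which are domains of $\Sigma_g$.

In each triangle outside the special annuli, take a small disk containing all critical
values of $X'$ in that triangle as a new vertex. Across each interior edge $e$ between two
such triangles, draw parallel edges spelling the word for $e$, with their walls in $X'$.
Across an end of $R$ do the same, continuing the edges to the adjacent short vertex. No
edges are needed across the rest of $\partial R$. On the two loops of a special annulus,
$ba^{-1}$ is the same element of $Z$, and we spell it by powers of boundary twists. Since
$z$ fixes $\partial Y$, these edges and their walls continue straight across the annulus.

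After putting everything in general position and shrinking the new vertices, we project to
$B$. The new walls are disjoint from each other, and they lie in $X'$, so they miss the
old walls of lower level. Replacing the pure vertices and the edges of level $k$ by the
new vertices and edges, we obtain $\Gamma'$. It has $O(m)$ vertices. The new vertices have
finitely many types. So do the short vertices, where each letter of level $k$ has been
replaced by a word of the same value and of one of finitely many shapes.

Regluing $X'$ along the new walls and refilling the new vertices gives the bundle with
cocycle $b$ on $\TT$. This is $X^{\Gamma}$, with the same identification of the boundary.
Hence $f'^{\,\Gamma'}\cong f^{\Gamma}$.
\end{proof}

\begin{thm}\label{path}
There are a finite set $\RR$ and a constant $C$, both depending only on $g$, such that
every Lefschetz fibration $f$ of genus $g$ over $B$ is joined to the trivial bundle over
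$B$ by an $\RR$--path of width at most $C\,c(f)$.
\end{thm}

\begin{proof}
If $c(f)=0$, then $f$ is trivial, so assume $c(f)\geq 1$. For each type of singular fiber
fix a signed twist $\tau$ of that type. Remove small disks around the critical values.
Triangulate the rest of $B$ by $O(c(f))$ triangles so that each boundary circle is a
single edge. Choose frames in which these edges have the fixed holonomies $\tau$.

Let $f_1$ be obtained from the trivial bundle by inserting $\tau\tau^{-1}$ over each
removed disk. We define a relative chart $\Gamma$ over $f_1$. It has one vertex in each
triangle and one around each critical value $\tau^{-1}$. Its edges are dual to those of
the triangulation. They have model $\Sigma_g$ and are labeled by the holonomies of $f$.
Then $f_1^{\Gamma}$ has the same monodromy as $f$, and the types of $\Gamma$ lie in a
finite set depending only on $g$. We apply Proposition \ref{lower} for
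$k=3g-3,\ldots,1,0$.
\end{proof}

\section{Stabilization theorems}

In this section we turn the paths of Theorem \ref{path} into isomorphisms of fiber sums.
The following is the main result of the paper.

\begin{thm}\label{main1}
Let $f_0$ be a full Lefschetz fibration of genus $g\geq 2$ over $S^2$. There is a constant
$C$, depending only on $f_0$, such that the following are equivalent for any two Lefschetz
fibrations $f,f'$ of genus $g$ over any closed connected oriented surface $B$:
\begin{itemize}
\item[(1)] $f$ and $f'$ have the same signature and the same number of singular fibers of
each type;
\item[(2)] $f\#Nf_0\cong f'\#Nf_0$ for some $N$;
\item[(3)] $f\#Nf_0\cong f'\#Nf_0$ for every $N\geq C\,(n(f)+\mathrm{genus}\,B)$.
\end{itemize}
\end{thm}

The fibrations along a path have singular fibers of all types, and these need not occur in
$f_0$. As in Auroux \cite{Aur05}, we imitate them by positive words. Let $u=[U]$ be as in
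Theorem \ref{old}. The factors of $U$ generate $\M_g$ and have product $1$, so they
generate it as a monoid. For each type other than ${\rm I}^+$, fix a signed twist $\tau$
of that type. Fix also words $P_\tau,Q_\tau$ in the factors of $U$ with products
$\tau,\tau^{-1}$. A {\it positive model} $f^+$ of $f$ is obtained by substituting $P_\tau$
for each singular fiber of such a type, using any frame in which its monodromy is $\tau$.

\begin{lem}\label{model}
There is $K\geq 1$, depending only on $g$, such that the isomorphism class of $f^+\#Ku$
depends only on that of $f$.
\end{lem}

\begin{proof}
Write $P=P_\tau$ and $Q=Q_\tau$. Two choices of frame differ by an element $z$ of the
centralizer of $\tau$. Since $Ku$ can be moved next to any singular fiber, it suffices to
show $P^zU^K\sim PU^K$ for all such $z$. For fixed $K$, the elements $z$ with this
property form a subgroup, by Lemma \ref{sums} (2). The centralizer is the stabilizer of a
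curve, so it is finitely generated. It is therefore enough to find $K$ for a single $z$.

The positive fibrations $[P^zQ]$ and $[PQ]$ have the same number of singular fibers. They
have the same signature by Novikov additivity. Theorem \ref{old} and Lemma \ref{sums} (2)
give $P^zQU^i\sim PQU^i$ for some $i\geq 1$. Multiplying by $P$ on the right, we get
$P^z(QP)U^i\sim P(QP)U^i$. By Lemma \ref{sums} (3), a further multiplication completes
$QP$ to a power of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (3) implies (2), and (2) implies (1) by additivity. Assume (1). We may assume
$c:=c(f)\geq 1$. Separating twists act trivially on homology, so $f_0$ has a fiber of type
${\rm I}^+$ or ${\rm I}^-$. Reversing the orientations of all fibers and total spaces if
necessary, we assume that it has one of type ${\rm I}^+$.

By Theorem \ref{path} there is an $\RR$--path $f=f_{(0)},\ldots,f_{(T)}=f'$ of width
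$O(c)$. Let $r_1,\ldots,r_l$ be positive models of the members of $\RR$. For
$y\in\ZZ_{\geq0}^l$ write $r^y:=y_1r_1\#\cdots\#y_lr_l$. These sums will appear only
together with a full summand, so by Lemma \ref{sums} (1) the gluing maps do not matter.

Put $\iota:=(n,\sigma)$, and use the same letter for the homomorphism $\ZZ^l\to\ZZ^2$
which sends the $i$th basis vector $\varepsilon_i$ to $\iota(r_i)$. Its kernel is a direct
summand. Choose a projection $\pi\co\ZZ^l\to\ZZ^l$ with the same kernel. Then
$\|\pi x\|=O(\|\iota(x)\|)$ and $\iota(\varepsilon_i-\pi\varepsilon_i)=0$. Fix
$y_*\in\ZZ_{\geq0}^l$ with $y_*+\varepsilon_i-\pi\varepsilon_i\geq 0$ for all $i$. By
Theorem \ref{old} we can enlarge the constant $K$ of Lemma \ref{model} so that
\begin{equation}\label{trade}
r^{\,y_*+\varepsilon_i-\pi\varepsilon_i}\#Ku\cong r^{\,y_*}\#Ku\qquad(i=1,\ldots,l).
\end{equation}
All these choices depend only on $g$.

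Put $e_t:=f_{(t)}^+\#Ku$. By Lemma \ref{model}, for each $t$ there is $i$ with
$e_{t+1}\cong e_t\#r_i$ or $e_t\cong e_{t+1}\#r_i$. Define $x_t\in\ZZ^l$ by $x_0=0$ and
$x_{t+1}=x_t\pm\varepsilon_i$ accordingly. Then $\iota(x_t)=\iota(e_t)-\iota(e_0)$. For
any fibration $e$ of genus $g$ with total space $M$ we have
\begin{equation}\label{sig}
|\sigma(e)|\leq b_2(M)\leq\chi(M)+2b_1(M)=O(c(e)+1).
\end{equation}
Hence there is an integer $L=O(c)$ which bounds the absolute values of all entries of all
$\pi x_t$. By (1) and Novikov additivity, $\iota(f^+)=\iota(f'^+)$, and so $\pi x_T=0$.

Put $y_t:=y_*+(L,\ldots,L)-\pi x_t$, so that $y_t\geq y_*$. If $e_{t+1}\cong e_t\#r_i$,
then \eqref{trade} gives
\[
e_{t+1}\#r^{\,y_{t+1}}\cong e_t\#r^{\,y_t+\varepsilon_i-\pi\varepsilon_i}
\cong e_t\#r^{\,y_t}.
\]
The other case is symmetric. Since $y_T=y_0$, we conclude that
\begin{equation}\label{plus}
f^+\#Ku\#r^{\,y_0}\cong f'^+\#Ku\#r^{\,y_0}.
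\end{equation}

Let $d$ be the fiber sum of the fibrations $[Q_\tau P_\tau]$, and $d'$ that of the
fibrations $[\tau Q_\tau]$, with one summand for each singular fiber of $f$ not of type
${\rm I}^+$. By (1), the same summands arise from $f'$. The identity
$\tau\,(Q_\tau P_\tau)=(\tau Q_\tau)\,P_\tau$ shows that $f\#d\#Ku\cong f^+\#d'\#Ku$, and
likewise for $f'$. Adding $d'$ to \eqref{plus}, we obtain
\[
f\#d\#Ku\#r^{\,y_0}\cong f'\#d\#Ku\#r^{\,y_0}.
\]
Here $d\#Ku\#r^{\,y_0}$ is a sum of $O(c)$ positive fibrations from a finite list which
depends only on $g$. By Lemma \ref{sums} (3), each member of the list is a summand of a
fixed multiple of $f_0$. Adding the complementary summands gives $f\#Nf_0\cong f'\#Nf_0$
for some $N=O(c)$, and hence for all larger $N$.
\end{proof}

The second stabilization theorem of Endo, Hasegawa, Kamada, and Tanaka
\cite[Theorem 4.4]{EHKT} uses the fibration $[tt^{-1}]$, for a non-separating twist $t$,
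with gluing maps adapted to $f$ and $f'$. It can be strengthened in the same way.

\begin{thm}\label{main2}
Let $f_\star$ be a Lefschetz fibration of genus $g\geq 2$ over $S^2$ with at least one
non-separating vanishing cycle. There is a constant $C$, depending only on $f_\star$, with
the following property. If $f,f'$ satisfy condition {\rm (1)} of Theorem \ref{main1} and
$N\geq C\,c(f)$, then suitable fiber sums $f\#Nf_\star$ and $f'\#Nf_\star$ are isomorphic.
The gluing maps can be chosen independently of $f$ and $f'$.
\end{thm}

\begin{proof}
The group $\M_g$ is generated by $2g+1$ non-separating twists. So a suitable fiber sum of
$2g+1$ copies of $f_\star$ is full. We apply Theorem \ref{main1} to this sum, and attach
any remaining copies of $f_\star$ arbitrarily.
\end{proof}

\begin{rem}
The hypotheses on $f_0$ and $f_\star$ are necessary, even without a bound on $N$. Let $B$
have genus $2g+1$, and let $f$ be the trivial bundle. Let $f'$ be the boundary of a bundle
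with surjective monodromy over a handlebody. Both have signature zero, and every fiber sum
containing $f'$ is full. If $f_0$ is not full, then neither is the untwisted sum
$f\#Nf_0$. If $f_\star$ has only separating vanishing cycles, then the monodromy of every
sum $f\#Nf_\star$ lies in the Torelli group.
\end{rem}

For fiber sums, the bound depends only on the largest summand. The case of two sums of the
same pieces is \cite[Proposition 4.5]{EHKT}.

\begin{cor}\label{summands}
Let $f_0$ be a full fibration over $S^2$. For each $c$ there is $N$ with the following
property. Suppose that $f,f'$ satisfy condition {\rm (1)} of Theorem \ref{main1}, and that
each is a fiber sum of any number of fibrations of complexity at most $c$. Then
$f\#Nf_0\cong f'\#Nf_0$.
\end{cor}

\begin{proof}
Record the base genus, the numbers of singular fibers of each type, and the signature of a
fibration in a vector $v$. By \eqref{sig}, finitely many vectors occur for the summands.
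The non-negative integer solutions of $\sum\alpha_vv=\sum\beta_vv$ form a finitely
generated monoid, by Gordan's lemma. Hence the summands of $f$ and $f'$ can be grouped
into sums $F_1,\ldots,F_s$ and $F'_1,\ldots,F'_s$ of bounded complexity, with
$v(F_i)=v(F'_i)$. Theorem \ref{main1} gives a single $N\geq 1$ with
$F_i\#Nf_0\cong F'_i\#Nf_0$ for all $i$. By Lemma \ref{sums} (1), we can exchange $F_i$
for $F'_i$ one at a time, using the same $N$ copies of $f_0$.
\end{proof}

\section{Variations and problems}

In this section we indicate what Theorem \ref{main1} does not settle.

Fix a full fibration $f_0$ over $S^2$. Let $N(c)$ be the least number of stabilizations
which suffices for all pairs of complexity at most $c$ satisfying condition (1). We have
shown that $N(c)$ is finite and grows at most linearly. We have no lower bound which grows
with $c$.

\begin{prob}
Is $N(c)$ bounded? If not, does it grow linearly?
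\end{prob}

By Corollary \ref{summands}, a sequence of pairs requiring more and more stabilizations
must involve fiber sum indecomposable fibrations of unbounded complexity.

The constant $C$ comes from the constants in (F1)--(F8) and from finitely many
applications of Theorem \ref{old}. We have not estimated it.

\begin{prob}
Estimate $C$ in terms of $g$ for the fibrations constructed by Auroux \cite{Aur05}.
\end{prob}

Auroux also classified fibrations with a distinguished section, by working in the mapping
class group of a surface with boundary. Sections are not tracked by our isomorphisms.

\begin{prob}
Prove a linear bound for isomorphisms which preserve given sections.
\end{prob}

\end{document}
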